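# Ferromagnetism of the Hubbard model on three-dimensional lattices: exact weak-coupling thermodynamics at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, without uncontrolled approximations, which cubic lattice favors ferromagnetism most in the Hubbard model at finite temperature $T$ and weak repulsion $U$. We prove the following.

(i) For the face centered cubic (FCC) lattice with second-neighbor hopping $t'=t/2$, the pressure at $T\sim U^2/t$ and density $n\sim U/t$ is given by unrestricted Hartree–Fock theory as $U/t\to0$. When the chemical potential lies less than $T$ above the band bottom, it is given by Stoner's uniform formula.

(ii) The limiting pressure has a continuous ferromagnetic transition. We obtain its Curie temperature, magnetization and susceptibility explicitly.

(iii) At these temperatures the polarization tends to zero at every density on the nearest-neighbor FCC lattice, the body centered cubic (BCC) lattice with $t'=0$ or $t'=t$, and the simple cubic (SC) lattice.

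The weak-coupling limit is taken before the magnetic field is removed.

**Keywords:** three-dimensional Hubbard model, ferromagnetism, Curie temperature, Stoner criterion, Lieb–Thirring inequality

## 1. Introduction

Whether a short-range repulsion alone can magnetize a metal is an old question. Stoner's theory [1] predicts that it does once $U$ times the density of states (DOS) exceeds unity. Kanamori [2] showed that repeated scattering limits the effective repulsion. For an ordinary band, Stoner's criterion is therefore met only where its derivation has already failed.

Rigorous examples of ferromagnetism were found along other lines, including Nagaoka's one-hole state, flat and nearly flat bands, and multi-band metals [3]. These theorems concern ground states.

For ordinary lattices one looks for a divergent DOS. Arita, Onoda, Kuroki and Aoki [4] compared the FCC, BCC and SC lattices in the fluctuation-exchange and two-particle self-consistent approximations. They found the strongest ferromagnetic fluctuations for the dilute FCC lattice with $t'=t/2$. Their calculation could not establish a transition: the first method became unreliable before the susceptibility diverged, and the outcome of the second depended on the treatment of the chemical potential. We ask whether the transition can be derived and located in a controlled limit.

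In one dimension, a degenerate band minimum gives a low-density route to ferromagnetism [5]. In infinite dimensions, dynamical mean-field theory yields ferromagnetism on FCC-type lattices [6]. In two dimensions, a recent T-matrix study stresses the strength of the DOS singularity at the band bottom [7]. In three dimensions, the singularities have been classified [8], and FCC ferromagnetism has been studied by variational states [9], the functional renormalization group [10] and a truncated density expansion [11]. The rigorous dilute expansions [12] assume an isolated band minimum and describe a paramagnet. Earlier bounds on the Hartree–Fock error in the Hubbard model [13] concern the ground-state energy. We know of no earlier proof that Stoner's finite-temperature transition arises as a limit of the Hubbard model on a fixed three-dimensional lattice.

The purpose of this paper is to give such a proof, and to deduce from it the superiority of the FCC lattice proposed in [4]. At $t'=t/2$ the band minimum is a whole surface, and thermal electrons occupy a thin shell around it. We use this geometry twice.

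First, we show that only forward and exchange scattering within the shell can lower the interaction energy at leading order. Here we estimate cubic fermion operators by their anticommutators, a device due to Bell and developed by Christiansen, Hainzl and Nam [14]. The remaining fluctuations are removed with the source technique of Bogoliubov Jr. [15].

Second, motion across the shell is one-dimensional. This lets us exclude nonuniform spin textures with the sharp Lieb–Thirring inequality of Laptev and Weidl [16].

Section 2 introduces the model and proves the estimates. Section 3 gives the results for each lattice, and Section 4 discusses their scope.

## 2. Formulation

### 2.1 Model Hamiltonian

On a periodic lattice of $V=L^3$ sites we consider

$$H=K+UD-\mu N-hM,\qquad K=\sum_{k\sigma}\varepsilon(k)n_{k\sigma},\qquad D=\sum_x n_{x\uparrow}n_{x\downarrow},$$

where $U\ge0$, $N=N_\uparrow+N_\downarrow$ and $M=N_\uparrow-N_\downarrow$. The pressure is $p=\lim_{L\to\infty}TV^{-1}\ln\mathrm{Tr}\,e^{-H/T}$. The equilibrium densities $(n,m)$ of $N$ and $M$ are its subgradients in $(\mu,h)$.

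With $t>0$ and $c_i=\cos k_i$, the dispersions are those of [4]:

$$\varepsilon^{\rm FCC}=4t\sum_{i<j}c_ic_j+2t'\sum_i\cos2k_i,\qquad
\varepsilon^{\rm BCC}=8tc_1c_2c_3+2t'\sum_i\cos2k_i,\qquad
\varepsilon^{\rm SC}=2t\sum_ic_i .$$

Sites are labeled by their integer coordinates in a primitive basis. The measure $dk$ on the Brillouin zone is normalized to one, and $|q|$ is the distance from $q$ to the reciprocal lattice. The limit $L\to\infty$ is always taken first, so momentum sums may be replaced by integrals.

For the FCC lattice with $t'=t/2$ we have $\varepsilon=2tf^2-3t$, where $f=c_1+c_2+c_3$. When treating this lattice we set $2t=1$ and measure energies from the band bottom, so that $\varepsilon=f^2$. The gradient of $f$ does not vanish on the surface $\Sigma=\{f=0\}$. Hence the shell $\Sigma_\Lambda=\{|f|\le\Lambda\}$ has measure at most $C\Lambda$, and

$$\lim_{\Lambda\to0}\frac{|\Sigma_\Lambda|}{2\Lambda}=\varrho=\frac1\pi\int_0^\infty J_0(s)^3\,ds\approx0.285 .$$

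We write

$$\delta=\sqrt T,\qquad n_T=\varrho\sqrt{\pi T},\qquad \Phi(x)=\ln(1+e^{-x}),\qquad F_s(w)=-\mathrm{Li}_s(-e^w).$$

Then $F_s'=F_{s-1}$, and as $T\to0$,

$$\int dk\,\Phi(\varepsilon/T-w)\sim\frac{n_T}{\sqrt\pi}\int_{\mathbb R}du\,\Phi(u^2-w)=n_TF_{3/2}(w).\tag{1}$$

The shell has little overlap with its translates. Put $O_\Lambda(q)=|\Sigma_\Lambda\cap(\Sigma_\Lambda+q)|$.

**Lemma 1.** $\displaystyle\lim_{\alpha\to0}\limsup_{\Lambda\to0}\ \Lambda^{-1}\sup_q\,\min(1,\alpha|q|/\Lambda)\,O_\Lambda(q)=0.$

*Proof.* Otherwise there are $\Lambda_i\to0$ and $q_i\to q$ with $|q_i|/\Lambda_i\to\infty$ and $O_{\Lambda_i}(q_i)\ge c\Lambda_i$ for some $c>0$. If $q\neq0$, let $\tilde f=f(\cdot-q)$. If $q=0$, pass to a subsequence with $q_i/|q_i|\to e$ and let $\tilde f=e\cdot\nabla f$. In both cases the overlaps accumulate only on $\{f=\tilde f=0\}$. The measures $\Lambda^{-1}1_{\Sigma_\Lambda}dk$ converge weakly to a measure with smooth density on $\Sigma$. So $\tilde f$ vanishes on a subset of $\Sigma$ of positive area, and by analyticity on an open piece of $\Sigma$.

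Shrink this piece so that no $\sin k_i$ vanishes on it. There $\nabla\tilde f=\beta(k)\nabla f$. Since $\tilde f=\sum_i\tilde f_i(k_i)$, we have $\beta=-\tilde f_i'(k_i)/\sin k_i$ for each $i$. As $k_1$ and $k_2$ are independent coordinates on the piece, $\beta$ is constant. Each $\tilde f_i$ is a combination of $\cos k_i$ and $\sin k_i$, so $\tilde f=\beta f$ identically.

This is impossible for $e\cdot\nabla f$. For $f(\cdot-q)$ it forces $q=0$ or $(\pi,\pi,\pi)$ modulo $2\pi$, and both are reciprocal vectors of the FCC lattice. ∎

### 2.2 Reduction of the interaction to block spins

Divide the lattice into cubes $B$ of side $r=\lfloor\alpha/\delta\rfloor$, with $L$ a multiple of $r$. Let $N_B$ and $\mathbf S_B$ be the electron number and the total spin in $B$.

**Proposition 2.** Fix $A,\eta>0$. For every sufficiently small $\alpha$, and then for small $\delta$ and large $L$, each translation-invariant state with $\langle K\rangle\le A\delta^3V$ satisfies

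$$\langle D\rangle\ge r^{-3}\sum_B\big\langle\tfrac14N_B^2-\mathbf S_B^2\big\rangle-\eta\,\delta^2V .$$

*Proof. Step 1: restriction to a shell.* Let $a^j_{x\sigma}$ be $c_{x\sigma}$ with its momenta restricted to $\Sigma_{2^j\delta}$. Here $0\le j\le J=O(|\ln\delta|)$ and $a^J=c$. Put $d^j=a^{j+1}-a^j$. For a family of operators $Y_x$, define $\|Y\|_*^2=V^{-1}\sum_x\langle Y_x^\dagger Y_x\rangle$. The shell volume and the kinetic energy give

$$\|a^j_{x\sigma}\|^2\le C2^j\delta,\qquad\|d^j_\sigma\|_*^2\le A4^{-j}\delta .\tag{2}$$

With $B_0$ one of the cubes, define

$$\Pi^j_x=a^j_{x\downarrow}a^j_{x\uparrow},\qquad\rho^j_{\sigma\sigma'}(x)=r^{-3}\sum_{z\in x+B_0}a^{j\dagger}_{z\sigma}a^j_{z\sigma'} .$$

The difference $\Pi^{j+1}-\Pi^j=a^{j+1}_\downarrow d^j_\uparrow-a^j_\uparrow d^j_\downarrow$ has seminorm at most $C2^{-j/2}\delta$ by (2).

Similarly, $\rho^{j+1}-\rho^j$ is the block average of $a^{j+1\dagger}d^j+d^{j\dagger}a^j$. The first term obeys the same bound. The second is $Y^\dagger$, where $Y$, the block average of $a^{j\dagger}d^j$, also obeys it. The one-body kernel of $Y$ has squared Hilbert–Schmidt norm at most $r^{-3}$, so $YY^\dagger\le Y^\dagger Y+r^{-3}$.

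We sum over scales, using $Jr^{-3/2}=o(\delta)$ and $\|\Pi^0\|,\|\rho^0\|\le C\delta$. This gives

$$\|\Pi^j\|_*+\|\rho^j\|_*\le C\delta,\qquad\|\Pi^J-\Pi^j\|_*+\|\rho^J-\rho^j\|_*\le C2^{-j/2}\delta+o(\delta),\tag{3}$$

with $C$ independent of $j$ and $\alpha$.

Now fix $j$. Put $\Lambda=2^j\delta$, $\lambda=|\Sigma_\Lambda|$ and

$$\Omega=\sup_q\min(1,r|q|)\,O_\Lambda(q).$$

By Lemma 1, $\Omega/\delta\to0$ when $\delta\to0$ and then $\alpha\to0$.

*Step 2: separation of the channels.* For functions $u_i$ of momentum, let

$$Q[u_1,u_2,u_3]=\frac1V\sum u_1(k_1-k_3)\,u_2(k_1-k_4)\,u_3(k_1+k_2)\;c^\dagger_{k_1\uparrow}c^\dagger_{k_2\downarrow}c_{k_4\downarrow}c_{k_3\uparrow},$$

summed over $k_i\in\Sigma_\Lambda$ with $k_1+k_2=k_3+k_4$. Then $\sum_x\Pi^{j\dagger}_x\Pi^j_x=Q[1,1,1]$.

Let $\tau(z)=r^{-6}|B_0\cap(B_0+z)|$ and $\zeta(q)=\sum_z\tau(z)e^{iqz}$. These satisfy

$$0\le\zeta\le1,\qquad 1-\zeta(q)\le C\min(1,r|q|),\qquad V^{-1}\sum_q\zeta(q)=r^{-3}.$$

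Writing $\zeta_i$ for $\zeta$ in the $i$th argument, we decompose

$$1=\zeta_1+\zeta_2+\zeta_3+\prod_i(1-\zeta_i)-\sum_{i<l}\zeta_i\zeta_l+\zeta_1\zeta_2\zeta_3 .\tag{4}$$

The first three terms give

$$Q[\zeta,1,1]=\sum_x\rho^j_{\uparrow\uparrow}\rho^j_{\downarrow\downarrow},\qquad Q[1,\zeta,1]\ge-\sum_x\rho^j_{\uparrow\downarrow}\rho^j_{\downarrow\uparrow},\qquad Q[1,1,\zeta]\ge0 .\tag{5}$$

In the middle relation, reordering produces a nonnegative one-body term, which we drop. The last operator is a sum of squares of pair operators with weights $\zeta\ge0$.

*Step 3: the remaining terms.* Write $Q=\sum_{k\in\Sigma_\Lambda}c^\dagger_{k\uparrow}R_k$. Then

$$|\langle Q\rangle|^2\le\lambda V\sum_k\langle R_k^\dagger R_k\rangle .$$

For any $R=\sum\omega_{abl}\,c^\dagger_{a\downarrow}c_{b\downarrow}c_{l\uparrow}$, define

$$X_l=\sum_{ab}\omega_{abl}c^\dagger_{a\downarrow}c_{b\downarrow},\quad Y_b=\sum_{al}\omega_{abl}c^\dagger_{a\downarrow}c_{l\uparrow},\quad Z_a=\sum_{bl}\omega_{abl}c_{b\downarrow}c_{l\uparrow},\quad E_{ab}=\sum_l\omega_{abl}c_{l\uparrow}.$$

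Using $R=\sum_lX_lc_{l\uparrow}$ and the anticommutation relations,

$$\begin{aligned}R^\dagger R+RR^\dagger&=\sum_lX_lX_l^\dagger+\sum_{ll'}c^\dagger_{l\uparrow}c_{l'\uparrow}[X_l^\dagger,X_{l'}]\\&=\sum_lX_lX_l^\dagger+\sum_bY_b^\dagger Y_b+\sum_aZ_a^\dagger Z_a-\sum_{ab}E_{ab}^\dagger E_{ab}.\end{aligned}$$

So $R^\dagger R$ is bounded by the first three sums on the last line.

For $R=R_k$ and $q=k-k_3$ we have

$$X_{k_3}=u_1(q)\hat X(q),\qquad\hat X(q)=V^{-1}\sum_xe^{-iqx}\,G_x'^\dagger G_x .$$

Here $G_x$ and $G'_x$ are $a^j_{x\downarrow}$ with the extra momentum weights $u_2(k-\cdot)$ and $u_3(k+\cdot)$, respectively. Parseval's identity gives

$$\sum_q\hat X(q)\hat X(q)^\dagger\le\|G\|^2\|G'\|^2 .\tag{6}$$

Each squared norm is at most $\lambda$, and at most $r^{-3}$ if its weight is $\zeta$. The sums over $Y$ and $Z$ have the same form, with $u_2$ and $u_3$ in the role of $u_1$.

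If at least two of the $u_i$ equal $\zeta$, each of the three sums is at most $\lambda r^{-3}$. Hence

$$|\langle Q\rangle|\le(3\lambda^3r^{-3})^{1/2}V=o(\delta^2)V .$$

If all $u_i=1-\zeta$, then $G_x$ and $G'_x$ are linear combinations of translates of $a^j_{x\downarrow}$. The moduli of the coefficients are $|\delta_{z,0}-\tau(z)|$, which do not depend on $k$ and sum to at most 2. By Cauchy–Schwarz, $\hat X(q)\hat X(q)^\dagger$ is bounded by a positive operator independent of $k$. By (6), the sum of these operators over $q$ is at most $16\lambda^2$.

For a given $q$, only $VO_\Lambda(q)$ values of $k$ occur. The same count holds in the other two channels, since $\Sigma_\Lambda=-\Sigma_\Lambda$. Thus $\sum_kR_k^\dagger R_k\le C\lambda^2\Omega V$, and

$$|\langle Q\rangle|\le C(\lambda^3\Omega)^{1/2}V .$$

*Step 4.* Combining (3)–(5) with Step 3,

$$\frac{\langle D\rangle}V\ge\frac1V\sum_x\langle\rho^J_{\uparrow\uparrow}\rho^J_{\downarrow\downarrow}-\rho^J_{\uparrow\downarrow}\rho^J_{\downarrow\uparrow}\rangle-C2^{-j/2}\delta^2-C(\lambda^3\Omega)^{1/2}-o(\delta^2).$$

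The operator in brackets is $r^{-6}(\frac14N_B^2-\mathbf S_B^2-S_B^z)$ for the cube $x+B_0$. The $S^z_B$ term is $O(r^{-3})=o(\delta^2)$. By translation invariance, the average over all cubes equals the average over the partition. Choosing $j$ large and then $\alpha$ small completes the proof. ∎

### 2.3 Reduction of the one-body problem to one dimension

We use the following theorem [16]. For a bounded, compactly supported, Hermitian matrix potential $\mathcal V$ on the line,

$$\mathrm{tr}\Big(-\frac{d^2}{ds^2}+\mathcal V\Big)_-^{3/2}\le\frac3{16}\int\mathrm{tr}\,\mathcal V_-^2\,ds=\iint\frac{ds\,du}{2\pi}\,\mathrm{tr}\,(u^2+\mathcal V(s))_-^{3/2}.\tag{7}$$

By the min–max principle it also holds on an interval with Dirichlet conditions.

**Lemma 3.** If $W(s)\ge-1$ is a bounded Hermitian matrix potential on an interval with Dirichlet conditions, then

$$\mathrm{tr}\,\Phi\Big(-\frac{d^2}{ds^2}+W\Big)\le\frac1{2\sqrt\pi}\int\mathrm{tr}\,F_{3/2}(-W(s))\,ds .$$

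*Proof.* We have

$$\Phi(x)=\frac1{\Gamma(5/2)}\int(E-x)_+^{3/2}\,F_{-3/2}(-E)\,dE ,$$

by termwise integration for $x>0$ and by analyticity for all real $x$. Only $E\ge-1$ contributes when $x\ge-1$. The lemma therefore follows from (7) with $\mathcal V=W-E$, once we show that $F_{-3/2}(w)>0$ for $w\le1$.

For $w<-4$, the series $\sum_{l\ge1}(-1)^{l-1}l^{3/2}e^{lw}$ alternates with decreasing terms. For $-4\le w\le1$, use the Matsubara representation

$$F_{-3/2}(w)=-2\Gamma(5/2)\sum_{l=1,3,5,\dots}\mathrm{Re}\,(i\pi l-w)^{-5/2}.$$

Since $\tan(\pi/5)<\pi/4$ and $\tan(\pi/10)>1/\pi$, the argument of $i\pi l-w$ lies in $(\pi/5,3\pi/5)$. Every real part is then negative. ∎

**Proposition 4.** Fix $A,\eta>0$. Let $W\ge-1$ be a smooth, $L$-periodic, Hermitian $2\times2$ matrix function on $\mathbb R^3$, with $\|\nabla W\|\le A\delta$ and $\|\nabla^2W\|\le A\delta^2$. For small $\delta$ and large $L$, uniformly in $W$,

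$$\mathrm{tr}\,\Phi(\varepsilon/T+W)\le(1+\eta)\,n_T\sup_{z\in\mathbb R^3}\sum_x\mathrm{tr}\,F_{3/2}(-W(x+z))+\eta\,\delta V .$$

*Proof.* Fix a large $\ell$ and a small $\kappa$. Cover $\Sigma$ by finitely many balls, on each of which $\varepsilon=f_j^2$, $\nabla f_j\ne0$ and $|\nabla f_j-v_j|\le\kappa$. Here $v_j$ is a constant vector, and $f_j$ is a branch of $\pm f$ extended smoothly to the Brillouin zone.

Choose smooth real functions with $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$. We take $\chi_0$ supported in $\{\varepsilon\ge\theta\}$, and $\chi_j$ supported in the part of the $j$th ball where $\varepsilon\le2\theta$. They are obtained by multiplying a fixed partition of unity near $\Sigma$ by a cutoff in $\varepsilon$.

Let $\varrho_j$ be the supremum of the density of the image of $\chi_j^2\,dk$ under $f_j$. Before the cutoff these densities are continuous, and their values at zero sum to $\varrho$. We may therefore fix $\theta>0$ with $\sum_j\varrho_j\le\varrho+\kappa$.

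Choose a real $\xi\in C_c^\infty(0,\ell+2)$ with $\int\xi^2=1$, $\xi^2\le1/\ell$ and $\int\xi'^2\le C/\ell$. Regarding $f_j$ and $\chi_j$ as Fourier multipliers, define

$$(\mathcal J_{jx}\psi)(s)=\xi(s)\big(e^{isf_j/\delta}\chi_j\psi\big)(x),\qquad\mathcal J_0\psi=\chi_0\psi .$$

Together these maps form an isometry $\mathcal J$. On its target space let $\mathcal H$ be the direct sum of the Dirichlet operators

$$\mathcal H_{jx}=-\frac{d^2}{ds^2}+W(x+sv_j/\delta)$$

on $(0,\ell+2)$, and of the constant $\theta/T-1$ on the range of $\mathcal J_0$.

We first compare $\mathcal J^\dagger\mathcal H\mathcal J$ with $\varepsilon/T+W$. The kinetic terms satisfy

$$\sum_x\|\partial_s\mathcal J_{jx}\psi\|^2\le\langle\chi_j\psi,(\varepsilon/T+C/\ell)\chi_j\psi\rangle .$$

For the potential, put $W_s(x)=W(x+sv_j/\delta)$. Expanding $f_j$ in lattice translations and applying Taylor's formula gives $i[f_j,W_s]=\nabla f_j\cdot\nabla W_s+O(\delta^2)$ in operator norm. Therefore

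$$\frac d{ds}\,e^{-isf_j/\delta}W_s\,e^{isf_j/\delta}=\delta^{-1}e^{-isf_j/\delta}(v_j-\nabla f_j)\cdot\nabla W_s\;e^{isf_j/\delta}+O(\delta).$$

The expectation of this operator in $\chi_j\psi$ has modulus at most $(CA\kappa+O(\delta))\|\chi_j\psi\|^2$. Also, $[\chi_j,W]=O(\delta)$ implies $\sum_{j\ge0}\chi_jW\chi_j=W+O(\delta)$. Integrating in $s$, we obtain

$$\mathcal J^\dagger\mathcal H\mathcal J\le\varepsilon/T+W+\eta',\qquad\eta'=C/\ell+CA\kappa\ell+O(\delta).$$

The function $\Phi$ is convex and decreasing, and $\Phi(x)\le e^{\eta'}\Phi(x+\eta')$. Jensen's inequality, applied to each eigenvector of $\varepsilon/T+W$, gives

$$\mathrm{tr}\,\Phi(\varepsilon/T+W)\le e^{\eta'}\Big[\sum_{j,x}\|\mathcal J_{jx}\|^2\,\mathrm{tr}\,\Phi(\mathcal H_{jx})+2V\Phi(\theta/T-1)\Big].$$

As $L\to\infty$, the kernel of $\mathcal J_{jx}\mathcal J_{jx}^\dagger$ converges uniformly to

$$\xi(s)\xi(s')\int dk\,\chi_j^2\,e^{i(s-s')f_j/\delta}.$$

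The convolution appearing here has norm at most $2\pi\delta\varrho_j$. Hence $\|\mathcal J_{jx}\|^2\le2\pi\delta\varrho_j/\ell$ in the limit. By Lemma 3, the sum over $j,x$ is at most

$$\sqrt\pi\,\delta\,(\varrho+\kappa)(1+2/\ell)\,\sup_z\sum_x\mathrm{tr}\,F_{3/2}(-W(x+z)).$$

The term $\Phi(\theta/T-1)$ is exponentially small. Take $\ell$ large, then $\kappa$ small, then $\delta$ small. ∎

### 2.4 A bound on the polarization for an arbitrary lattice

To compare lattices we need only an elementary variational bound. Let

$$\bar\chi(T)=\sup_E\int\frac{dk}{4T\cosh^2[(\varepsilon-E)/2T]}\le\frac CT\sup_E\big|\{k:|\varepsilon(k)-E|\le T\}\big| .$$

**Proposition 5.** For every dispersion and all $\mu$, $h$, $T>0$ and $U\ge0$,

$$|m|/n\le\sqrt{U\bar\chi(T)}+4|h|/T .\tag{8}$$

*Proof.* Let $\mathsf f(n_\uparrow,n_\downarrow)$ be the free energy per site, and $\mathsf f_0$ that of one free spin species. Equilibrium, the positivity of $D$, and a free trial state give

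$$\mathsf f_0(n_\uparrow)+\mathsf f_0(n_\downarrow)-hm\le\mathsf f(n_\uparrow,n_\downarrow)-hm\le\mathsf f(\tfrac n2,\tfrac n2)\le2\mathsf f_0(\tfrac n2)+\tfrac14Un^2 .$$

At densities up to $n$ we have $\mathsf f_0''\ge1/\chi$, where $\chi=\min(\bar\chi,n/T)$. Hence $m^2\le\chi(Un^2+4|hm|)$, which implies (8). ∎

## 3. Results

### 3.1 FCC lattice

We begin with $t'=t/2$ and introduce the scaled variables

$$g=Un_T/T,\qquad y=\mu/T,\qquad b=h/T .$$

At fixed $g$, the limit $T\to0$ is a weak-coupling limit with $T\propto U^2$ and $n\propto U$. Let $I(\nu)=\sup_w[w\nu-F_{3/2}(w)]$. Stoner's functional and pressure are

$$\mathcal E(\nu_\uparrow,\nu_\downarrow)=I(\nu_\uparrow)+I(\nu_\downarrow)-(y+b)\nu_\uparrow-(y-b)\nu_\downarrow+g\nu_\uparrow\nu_\downarrow,\qquad P(g,y,b)=-\min_{\nu_\sigma\ge0}\mathcal E .$$

For a one-body density matrix $0\le\gamma\le1$, let $\mathcal S(\gamma)$ be its fermionic entropy and $X(x)=\gamma(x,x)$ its local $2\times2$ spin matrix. The unrestricted Hartree–Fock functional is

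$$\mathcal F_{\rm HF}(\gamma)=\mathrm{tr}\,(\varepsilon-\mu-h\sigma^z)\gamma-T\mathcal S(\gamma)+U\sum_x\det X(x).$$

We put $p_{\rm HF}=\limsup_L\,(-V^{-1}\min\mathcal F_{\rm HF})$.

**Theorem 1.** Consider the FCC lattice with $t'=t/2$. Fix $y$ and $b$, and let $T\to0$.

(a) If $y+|b|<1$, then

$$\sup_{U\ge0}\Big|\frac p{Tn_T}-P(g,y,b)\Big|\to0 .$$

(b) For arbitrary $y$ and $b$, and bounded $g$, we have $p-p_{\rm HF}=o(T^{3/2})$.

*Proof.* The variational principle gives $p\ge p_{\rm HF}$. Trial occupations $(e^{\varepsilon/T-w_\sigma}+1)^{-1}$ and (1) give $p\ge Tn_T(P-o(1))$ at fixed $g$. It remains to bound $p$ from above. Until Step 5 we keep $g$ bounded, so that $U=O(\delta)$. The constants $C$ do not depend on the small parameter $\eta$.

*Step 1: kinetic energy.* Suppose a Hamiltonian annihilates the vacuum and is bounded below by $K-CTN$. Its free energy is at most zero. Its Gibbs state therefore obeys

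$$\tfrac12\langle K\rangle\le T\ln\mathrm{Tr}\,e^{-(K/2-CTN)/T}\le C'\delta^3V .$$

It follows that $\langle N\rangle\le C''\delta V$. This applies to $H$, so Proposition 2 holds for its Gibbs state.

*Step 2: spin fluctuations.* Let the components of vectors $\mathbf u_B$ be independent and uniform on $[-\eta T,\eta T]$, and let $\mathbb E$ denote the average over them. Put

$$H_u=K-(\mu+\eta T)N-hM+\frac U{r^3}\sum_B\big(\tfrac14N_B^2-\mathbf S_B^2\big)-\sum_B\mathbf u_B\cdot\mathbf S_B .$$

Since $|\mathbf u_B\cdot\mathbf S_B|\le\eta TN_B$, Proposition 2 and the variational principle give, for every $u$,

$$T\ln\mathrm{Tr}\,e^{-H/T}\le T\ln\mathrm{Tr}\,e^{-H_u/T}+C\eta\delta^3V .\tag{9}$$

Step 1 also applies to $H_u$, because $\frac14N_B^2-\mathbf S_B^2\ge-\frac12N_B$.

Let $S$ be one component of $\mathbf S_B$, and $u$ the corresponding source. In the Gibbs state of $H_u$, put

$$\mathcal D=T\,\partial_u\langle S\rangle,\qquad\mathcal C=T^{-1}\langle[S,[H_u,S]]\rangle .$$

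The spectral representation, the bound $x\coth x\le1+|x|$ and Cauchy–Schwarz give the standard inequality (cf. [17])

$$\mathrm{Var}\,S\le\mathcal D+\tfrac12\sqrt{\mathcal D\mathcal C}.$$

Since $\|S\|\le r^3/2$, integration over $u$ gives $\mathbb E\mathcal D\le r^3/(2\eta)$. The operator $S$ commutes with the block interaction and with all hopping terms that do not cross the boundary of $B$. Hence $\mathcal C\le C(r^2/T+r^3)$. At fixed $\eta$ and $\alpha$ we conclude that

$$\mathbb E\,\mathrm{Var}\,S=O(\delta^{-7/2})=o(\delta^2r^6).$$

Let $\gamma_u$ be the one-body density matrix of this Gibbs state, and $X_B$ the average of its $X(x)$ over $B$. The entropy of the state is at most $\mathcal S(\gamma_u)$. Moreover,

$$\tfrac14\langle N_B^2\rangle-|\langle\mathbf S_B\rangle|^2\ge r^6\det X_B .$$

Thus (9) yields

$$-T\ln\mathrm{Tr}\,e^{-H/T}\ge\mathbb E\,\mathcal F_{\rm bl}(\gamma_u)-C\eta\delta^3V,\tag{10}$$

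where $\mathcal F_{\rm bl}$ is $\mathcal F_{\rm HF}$ with $X(x)$ replaced by $X_B$. The terms containing $\eta TN$ and $\mathbf u_B$ have been absorbed into the error by Step 1.

*Step 3: proof of (b).* The determinant is a quadratic form on $2\times2$ matrices, so

$$\mathcal F_{\rm HF}-\mathcal F_{\rm bl}=U\sum_B\sum_{x\in B}\det(X(x)-X_B)\le\frac U2\sum_B\sum_{x\in B}\|X(x)-X_B\|_{\rm HS}^2 .$$

Let $X^j$ be defined as $X$ is, with both momenta of $\gamma_u$ restricted to $\Sigma_{2^j\delta}$. Summing over scales with (2) gives

$$V^{-1}\sum_x\|X(x)-X^j(x)\|^2_{\rm HS}\le C2^{-j}\delta^2 .$$

The $q$th Fourier component of $X^j$ involves only $VO_\Lambda(q)$ matrix elements of $\gamma_u$. The squared Hilbert–Schmidt norm of the restricted $\gamma_u$ is at most $2\lambda V$. Cauchy–Schwarz and Parseval therefore give

$$V^{-1}\sum_x\|X^j(x)-X^j(x+z)\|_{\rm HS}^2\le C\lambda\Omega\qquad(|z_i|<r).$$

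Choosing $j$ large and then $\alpha$ small, we get $\mathcal F_{\rm HF}-\mathcal F_{\rm bl}\le C\eta\delta^3V$. With (10), this proves (b).

*Step 4: proof of (a) at fixed $g$.* Fix any $\gamma$, and denote the eigenvalues of $X_B$ by $n_T\nu_B^+\ge n_T\nu_B^-$. Choose $\bar w>0$ with $F_{3/2}(-\bar w)\le\eta$, and let $w_B^\pm$ maximize $w\nu_B^\pm-F_{3/2}(w)$ on $[-\bar w,1]$. This maximum is at least $I_1(\nu_B^\pm)-\eta$, where

$$I_1(\nu)=\sup_{w\le1}[w\nu-F_{3/2}(w)].$$

Let $Y_B$ be the matrix with eigenvalues $w_B^\pm$ and the eigenvectors of $X_B$. Take a smooth function $0\le\vartheta_B\le1$ supported in the solid cube $B$, equal to one outside a boundary layer of thickness $\eta r$. Set

$$W=-1+\sum_B\vartheta_B\,(1-Y_B).$$

Then $-1\le W\le-Y_B$ on $B$. The hypotheses of Proposition 4 hold with a constant that depends on $\eta$ and $\alpha$ but not on $\gamma$ or $\delta$. The variational principle for free fermions and Proposition 4 give

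$$\begin{aligned}\mathrm{tr}\,\varepsilon\gamma/T-\mathcal S(\gamma)&\ge-\mathrm{tr}\,W\gamma-\mathrm{tr}\,\Phi(\varepsilon/T+W)\\&\ge n_Tr^3\sum_B\sum_\pm\big[w_B^\pm\nu_B^\pm-F_{3/2}(w_B^\pm)\big]-C\eta\delta V .\end{aligned}$$

Here we used that, for any shift $z$, the boundary layers contain a fraction $O(\eta)$ of the points $x+z$.

Let $\mathcal E_1$ be $\mathcal E$ with $I$ replaced by $I_1$. Since $b\,\mathrm{tr}\,\sigma^zX_B\le|b|\,n_T(\nu_B^+-\nu_B^-)$, we obtain

$$\mathcal F_{\rm bl}(\gamma)\ge Tn_TV\,(\min\mathcal E_1-C\eta).\tag{11}$$

The functions $I_1\le I$ agree for $\nu\le F_{1/2}(1)$. Beyond that point $I_1$ has slope $1>y+|b|$, so lowering a larger $\nu_\sigma$ to $F_{1/2}(1)$ strictly lowers $\mathcal E_1$. Hence $\mathcal E_1$ and $\mathcal E$ have the same minimum and the same minimizers. Equations (10) and (11) prove convergence at each fixed $g$.

*Step 5: uniformity in $U$.* Both $p$ and $P$ are nonincreasing in $g$, and $P$ is continuous. The minimizers of $\mathcal E$ are bounded and $\nu_\uparrow\nu_\downarrow\to0$ as $g\to\infty$, so $P\to F_{3/2}(y+|b|)$. States with one spin species give $p/(Tn_T)\ge F_{3/2}(y+|b|)-o(1)$ for all $U$. Pointwise convergence of these monotone functions is therefore uniform on $[0,\infty)$. ∎

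We now solve the limiting problem. Let $w_0$ be the unique solution of $w_0+gF_{1/2}(w_0)=y$.

**Theorem 2.** Fix $g>0$ and $y<1$.

(a) At $b=0$ the minimizer $(\nu_+,\nu_-)$ of $\mathcal E$ with $\nu_+\ge\nu_-$ is unique and continuous in $(g,y)$. The difference $m_*=\nu_+-\nu_-$ is positive if and only if

$$gF_{-1/2}(w_0)>1 .\tag{12}$$

(b) In the Hubbard model, as $T\to0$ and then $b\downarrow0$,

$$n/n_T\to\nu_++\nu_-,\qquad m/n_T\to m_* .$$

(c) In the Gibbs state at $h=0$,

$$\liminf_{\alpha\to0}\ \liminf_{T\to0}\ \liminf_{L\to\infty}\ \frac{\langle\mathbf S_B^2\rangle}{(n_Tr^3)^2}\ge\frac{m_*^2}4 .$$

A cube in (c) contains of order $\alpha^3/T$ electrons. So when (12) holds, a diverging number of electrons carries a total spin proportional to that number, even without a field.

*Proof.* (a) Since $I'(0+)=-\infty$, minimizers are interior. Writing $\nu_\sigma=F_{1/2}(w_\sigma)$, the stationarity conditions are

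$$w_\uparrow=G(w_\downarrow),\qquad w_\downarrow=G(w_\uparrow),\qquad G(w)=y-gF_{1/2}(w)<1 .$$

We count the solutions by the Schwarzian derivative, following Singer [18].

Let $\phi(x)=(1+e^{-x})^{-1}$, so that $F_{-1/2}(w)=\pi^{-1/2}\int\phi'(w-u^2)\,du$. Give $u$ the probability density proportional to this integrand, and put $Z=\phi(w-u^2)$. The identities $\phi''=\phi'(1-2\phi)$ and $\phi'''=\phi'(1-6\phi+6\phi^2)$ give

$$\frac{G'''}{G'}-\frac32\Big(\frac{G''}{G'}\Big)^2=6\,\mathrm{Var}\,Z-\frac12 .$$

The density of $Z$ on $(0,d)$, where $d=\phi(w)$, is proportional to $1/|u|$ and hence increasing. So $d-Z$ is distributed as $Z_1Z_2$, with $Z_1$ uniform on $[0,1]$ and $Z_2\in[0,d]$ independent of it. With $z$ the mean of $Z_2$,

$$\mathrm{Var}\,Z\le\frac{dz}3-\frac{z^2}4\le\frac{d^2}9 .$$

For $w\le1$ we have $d<3/4$, so the Schwarzian derivative of $G$ is negative.

The same then holds for $G_2=G\circ G$, which means that $(G_2')^{-1/2}$ is strictly convex. Thus $G_2'=1$ has at most two solutions, and $G_2$ has at most three fixed points. An asymmetric solution has $w_\uparrow$ and $w_\downarrow$ on opposite sides of $w_0$. Rolle's theorem then gives a point with $G_2'=1$ on each side, and strict convexity implies $G_2'(w_0)=[gF_{-1/2}(w_0)]^2>1$.

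If (12) fails, the symmetric solution is therefore the only one. If (12) holds, the Hessian of $\mathcal E$ at the symmetric solution has the negative eigenvalue $1/F_{-1/2}(w_0)-g$. The minimizers are then the unique asymmetric pair. Continuity follows from uniqueness and compactness.

(b) The convex functions $p/(Tn_T)$ of $(y,b)$ converge to $P$. Their subgradients accumulate in the subdifferential of $P$, which is the convex hull of the points $(\nu_\uparrow+\nu_\downarrow,\ \nu_\uparrow-\nu_\downarrow)$ over the minimizers. For $b>0$ every minimizer has $\nu_\uparrow\ge\nu_\downarrow$, so the minimizers converge to $(\nu_+,\nu_-)$ as $b\downarrow0$.

(c) For $0<\kappa<1$, add $\kappa Ur^{-3}\sum_B\mathbf S_B^2$ to $H_u$. Use the Gibbs state of $H$ as a trial state, as in (9), and subtract the expectation of the added term. Steps 2 and 4 are unchanged, except that $\mathcal E_1$ acquires the term $\frac14\kappa g(\nu_\uparrow-\nu_\downarrow)^2$. Together with Theorem 1(a), this gives

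$$\kappa g\,\frac{\langle\mathbf S_B^2\rangle}{(n_Tr^3)^2}\ge\min\big[\mathcal E_1+\tfrac14\kappa g(\nu_\uparrow-\nu_\downarrow)^2\big]-\min\mathcal E_1-C\eta .$$

As $\kappa\to0$, the difference of minima is $\frac14\kappa g\,m_*^2+o(\kappa)$. Let $T\to0$, $\alpha\to0$, $\eta\to0$ and $\kappa\to0$ in this order. ∎

Restoring $t$, equality in (12) gives the Curie line of the limiting theory in parametric form:

$$T_C=\frac{\pi\varrho^2}2\,\frac{U^2}t\,F_{-1/2}(w)^2,\qquad n=\pi\varrho^2\,\frac Ut\,F_{1/2}(w)F_{-1/2}(w).\tag{13}$$

Theorem 2 covers every $w$ with $w+F_{1/2}(w)/F_{-1/2}(w)<1$. Since $F_{1/2}\le(1+e^w)F_{-1/2}$, this includes all $w\le-0.57$. At the dilute end of the line, $T_C\sim Un/2$.

On the paramagnetic side, linearizing the stationarity conditions gives the slope of the limiting magnetization:

$$\frac{\partial m}{\partial h}=\frac{2\chi_0}{1-U\chi_0},\qquad\chi_0=\frac{n_T}TF_{-1/2}(w_0).$$

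For $w_0\to-\infty$ this becomes the Curie–Weiss law $n/(T-Un/2)$.

At fixed $y$, the polarization $m_*/(\nu_++\nu_-)$ tends to one as $g\to\infty$, by Step 5 above. Any prescribed polarization below one is therefore reached, in fields $h\ll T$, at a temperature $cU^2/t$ with $c>0$. Conversely, $\bar\chi\le CT^{-1/2}$ on this lattice, so (8) shows that a fixed polarization requires $T\le CU^2/t$ at every density.

When $t'=0$, the FCC DOS diverges only logarithmically [8,19], and $\bar\chi\le Ct^{-1}\ln(t/T)$ for small $T/t$. By (8), a fixed polarization at small $U$ then requires $T\le te^{-ct/U}$.

### 3.2 BCC lattice

For $t'=0$ the DOS has a squared-logarithmic singularity at the band center [8,19]. Hence $\bar\chi\le Ct^{-1}\ln^2(t/T)$, and a fixed polarization requires $T\le te^{-c\sqrt{t/U}}$.

For $t'=t$, the other case considered in [4], the singularity is a power law [8]. We derive the bound we need from

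$$\varepsilon+2t=16t\prod_{\pm,\pm}\cos\frac{k_1\pm k_2\pm k_3}2 .$$

The critical points of $\varepsilon$ solve $\sin k_i\,(c_i+c_jc_l)=0$ for each $i$, where $\{i,j,l\}=\{1,2,3\}$. Apart from a nondegenerate minimum and maximum, they all lie on the level $\varepsilon=-2t$. This level is a union of planes, which meet in pairs along lines and in fours at isolated points.

Set $t=1$. Near a point where two planes meet, $\varepsilon+2$ is a product of two independent coordinates. An energy window of width $T$ there has measure $O(T|\ln T|)$.

Near a fourfold point, consider the dyadic shell at distance $R$. Rescaling this shell to unit size, $R^{-4}(\varepsilon+2)$ converges smoothly as $R\to0$ to a product of four linear forms, any three of which are independent. By Euler's identity, this quartic has critical points in the shell only on its double lines. The shell therefore contributes at most

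$$CR^3\min\{1,\ TR^{-4}\ln(2+R^4/T)\},$$

uniformly in the position of the window. Summing over dyadic $R$ gives $CT^{3/4}$.

Thus $\bar\chi\le CT^{-1/4}$. By (8), a fixed polarization requires $T\le CU^4/t^3$.

### 3.3 Simple cubic lattice

The SC dispersion has only nondegenerate critical points, so its DOS is bounded. Equation (8) gives

$$|m|/n\le C\sqrt{U/t}+4|h|/T$$

at every temperature and density.

## 4. Discussion and Summary

We have obtained the finite-temperature thermodynamics of the FCC Hubbard model with $t'=t/2$ in the weak-coupling limit. Correlations beyond Hartree–Fock theory do not contribute to the leading pressure. For $\mu+|h|<T$, neither spirals nor other nonuniform states improve on Stoner's solution, and the limit has a continuous transition on the line (13).

The table gives the highest temperature at which a fixed polarization can occur at some density, for $U\ll t$ and $|h|\ll T$.

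| Lattice | Temperature |
|---|---|
| FCC, $t'=t/2$ | of order $U^2/t$ (upper and lower bounds) |
| BCC, $t'=t$ | at most $CU^4/t^3$ |
| BCC, $t'=0$ | at most $te^{-c\sqrt{t/U}}$ |
| FCC, $t'=0$ | at most $te^{-ct/U}$ |
| SC | none |

The FCC lattice with $t'=t/2$ is thus the most ferromagnetic of these five at weak coupling, as [4] inferred numerically, and it leads by at least a factor of order $(t/U)^2$ in temperature. The other entries are upper bounds and do not order the remaining lattices among themselves.

Several questions remain open. The transition is proved for the limiting pressure, with $U/t\to0$ taken before $h/T\to0$. In zero field we prove order on blocks whose size diverges in this limit. We have not proved infinite-range order at fixed $U$ and $T>0$, nor located the Curie temperature at fixed $U$.

For $\mu+|h|\ge T$, Theorem 1(b) reduces the problem to Hartree–Fock theory, but we have not identified the minimizers. The weight $F_{-3/2}$ used in Lemma 3 is negative at large argument, so modulated phases are not excluded there. Finally, our estimates do not address the antiferromagnetic fluctuations studied in [4].
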